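\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{epigraph}
\usepackage{xspace}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cg}{($\mathfrak{G}$)\xspace}
\newcommand{\cw}{($\mathfrak{W}$)\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof that Derivatives of Sub-Riemannian Geodesics are $L_p$-H\"older Continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\epigraph{\it \dots it is an error to believe that rigor in the proof is the enemy of simplicity.}{\it David Hilbert}

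\begin{abstract}
This article concerns the regularity of sub-Riemannian geodesics. Lokutsievskiy and Zelikin showed, by convex duality and interpolation of Besov spaces, that their derivatives are $L_p$-H\"older continuous with explicit exponents. We prove the whole of their main theorem by testing minimality against an explicit variation built from the differences $u(t)-u(t+h)$ of the control. The proof rests on (i) the ball-box theorem, (ii) Gr\"onwall's inequality, and (iii) elementary integral inequalities. It also gives borderline exponents that the original statement leaves out.
\end{abstract}

\section{Introduction}

The regularity of shortest paths is a central question of sub-Riemannian geometry, and its difficulty lies in abnormal geodesics. A Riemannian geodesic solves a differential equation with smooth coefficients and inherits their smoothness. So does a normal sub-Riemannian geodesic. Strictly abnormal geodesics, discovered by Montgomery~\cite{Montgomery}, come with no such equation, and a priori their velocity is only bounded and measurable (see~\cite{ABB}).

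One way to study them is to shorten a curve by hand and then repair its end-point. In this way Leonardi and Monti~\cite{LM} and, in full generality, Hakavuori and Le Donne~\cite{HL} excluded corners, and Monti, Pigati, and Vittone~\cite{MPV} found tangent lines. Together with an analysis of abnormal extremals, the absence of corners gives $C^1$ regularity in rank 2 and step at most 4~\cite{BCJPS}, and for analytic structures in dimension 3~\cite{BFPR}.

It is now known that smoothness can fail. A shortest path that is $C^2$ but not $C^3$ was constructed in~\cite{CJMRSSS}, and examples with an interior singularity followed in~\cite{RSS}. Recently Cavallucci, Le Donne, and Nicolussi Golo~\cite{CLN} gave a shortest path that is $C^{1,1/2}$ and no better. As far as we know, $C^1$ regularity remains open.

\medskip

Regularity in the integral sense, however, holds in every dimension and step.

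\begin{theorem}[Lokutsievskiy and Zelikin~\cite{LZ}]
\label{thm:face}
On a sub-Riemannian manifold of constant rank, the velocity of a geodesic parametrized by arc length is $L_p$-H\"older continuous for every $1\le p<\infty$.
\end{theorem}

The quantitative form of this result, which is the main theorem of~\cite{LZ}, is Theorem~\ref{thm:main} in Section~\ref{sec:main}. The only earlier proof that we know is the original one. We give a short self-contained proof, in which
\begin{itemize}
\item one explicit test function replaces the interpolational estimate, the dual convex problem, and the interpolation and embedding theorems for Besov spaces;
\item one global system of vector fields replaces the subdivision of the curve among charts;
\item a right inverse of a linear map of finite rank replaces the Hahn--Banach argument.
\end{itemize}

\section{Credits}

The theorem is due to Lokutsievskiy and Zelikin, and so is the geometric plan: vary a single control by a derivative $\dot\varphi$, remove the linear part of the end-point error by finitely many conditions, and close the gap by the ball-box theorem. Our Lemma~\ref{lm:endpoint} and Proposition~\ref{prop:gain} correspond to their Lemmas~1 and~2, and are proved here from scratch. The change of variables in Lemma~\ref{lm:endpoint} is the nonlinear form of Goh's transformation~\cite{Goh}. Redundant generating families of vector fields are standard~\cite[Chapter~3]{ABB}. Testing a problem with differences of its own solution is Nirenberg's method~\cite{Nirenberg}; see~\cite{Savare} for its use in proving Besov regularity of minimizers. Our contribution is the observation that this method, with the differences restricted to their superlevel sets in the uniform case, gives the whole theorem directly.

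\section{The \texorpdfstring{$L_p$}{Lp}-H\"older condition and Besov spaces}
\label{sec:besov}

We need only the definitions. Let $1\le p<\infty$ and $u\in L_p((0;1)\to\R^N)$.

\begin{definition}
The $L_p$-modulus of continuity of $u$ is
\[
\omega_p(h,u)=\|u(\cdot+h)-u\|_{L_p(0;1-h)},\qquad 0<h<1.
\]
\end{definition}

\begin{definition}
Let $0<\alpha\le1$. We say that $u$ is $L_p$-H\"older continuous with exponent $\alpha$, and write\footnote{For $\alpha=1$ this is stronger than the customary definition by second differences. The modulus in~\cite{LZ} uses small shifts $h$ of both signs on slightly shorter intervals, so it does not exceed $\omega_p(|h|,u)$.} $u\in B^\alpha_{p,\infty}(0;1)$, if
\[
\|u\|_{B^\alpha_{p,\infty}(0;1)}=\|u\|_p+\sup_{0<h<1}h^{-\alpha}\omega_p(h,u)<\infty .
\]
\end{definition}

This norm is nondecreasing in both $p$ and $\alpha$.

To apply the definitions to the velocity of a curve $x(t)$ on a manifold $M$, we embed $M$ as a closed submanifold of $\R^N$ and denote the Euclidean norm by $|\cdot|$. In~\cite{LZ}, velocities are instead compared by parallel transport for an auxiliary Riemannian metric. The choice does not matter. If $x$ lies in a fixed compact set and has speed of order $l$, with $l$ bounded, then a parallel field along $x$ satisfies $|\dot\xi|\le Cl|\xi|$ in $\R^N$. So the two moduli of $\dot x$ agree up to a constant factor and a term $Cl^2h$, and neither affects the estimates below.

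\section{The main result}
\label{sec:main}

Let $M\subset\R^N$ be connected, let $\Delta\subset TM$ be a smooth bracket-generating distribution of constant rank $k<\dim M$, and let $g$ be a smooth scalar product on $\Delta$. A horizontal curve is a Lipschitz curve $x:[0;1]\to M$ with $\dot x\in\Delta$ a.e. Its length is $l(x)=\int_0^1|\dot x|_g\,dt$. By the Chow--Rashevskii theorem, the resulting distance $d_{SR}$ is finite and induces the topology of $M$. We use two notions of minimality for a horizontal curve $x$.
\begin{itemize}
\item[$(G)$] It is a shortest path if $l(x)=d_{SR}(x(0),x(1))$.
\item[$(W^1_1)$] It is a $W^1_1$-local minimum if, for some $\varepsilon>0$, we have $l(x)\le l(y)$ for all horizontal curves $y$ with the same end-points and $\|\dot y-\dot x\|_1<\varepsilon$.
\end{itemize}
A geodesic is a horizontal curve of constant speed that is a shortest path near each moment of time.

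\begin{theorem}
\label{thm:main}
Let $\K\subset M$ be a compact set on which the step of $\Delta$ is at most $s$ (so $s\ge2$).
\begin{itemize}
\item[\cw] Let $x$ be a $W^1_1$-local minimum of constant speed lying in $\K$. Then
\[
\dot x\in B^\alpha_{p,\infty}(0;1)\qquad\text{for}\quad 2\le p<\infty,\quad 0<\alpha\le\frac{2}{p(s-1)}.
\]
In particular, $\dot x\in B^{1/(s-1)}_{2,\infty}(0;1)$.

\item[\cg] Let $2+\frac1{s-1}\le p<\infty$, $0<\beta<\frac1{p(s-1)}$, and $0<\kappa\le1-\beta(s-2)$. There is a constant $C$ such that all shortest paths $x$ of constant speed lying in $\K$ satisfy
\[
\|\dot x\|_{B^\beta_{p,\infty}(0;1)}\le C\,l(x)^\kappa .
\]
If $p>2+\frac1{s-1}$, then $\beta=\frac1{p(s-1)}$ is also allowed.
\end{itemize}
\end{theorem}

This is \cite[Theorem~2]{LZ} together with three borderline cases that are excluded there: $\alpha=\frac2{p(s-1)}$ for $p>2$, $\beta=\frac1{p(s-1)}$, and $\kappa=1-\beta(s-2)$.

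The proof occupies Section~\ref{sec:proof}. Its idea is to replace one component $u_1$ of the control by the average
\[
\tfrac14u_1(t-h)+\tfrac12u_1(t)+\tfrac14u_1(t+h).
\]
With $\omega=\omega_2(h,u_1)$, this saves a length of order $\omega^2$. Apart from a linear term that is cheap to remove, the end-point moves by $O(h^2\omega^2)$, and returning it costs $O((h\omega)^{2/s})$. Minimality therefore forces $\omega\le Ch^{1/(s-1)}$, which gives \cw. For \cg we keep the linear term and average only where $|u_1(t)-u_1(t+h)|$ is large.

\section{The qualitative theorem as a corollary}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
The step is upper semicontinuous, so it is bounded on the compact image of the geodesic. Cover the time segment by the relative interiors of finitely many segments on which the geodesic is a shortest path. For small $h$, every $[t;t+h]$ lies in one of them. So we may apply item \cw to each segment and add the estimates. The case $p<2$ follows from the case $p=2$.
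\end{proof}

The further corollaries in \cite[Section~5]{LZ} depend only on the statement of Theorem~\ref{thm:main}, and we do not repeat them.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We treat both items together. Write $l=l(x)$ and assume $l>0$, since otherwise $\dot x=0$. Put $L=l$ in the case \cw and $L=\max_{\K\times\K}d_{SR}$ in the case \cg, so that $l\le L$. The letter $C$ denotes constants that depend only on the sub-Riemannian structure, its embedding, $\K$, and the exponents. In the case \cw they may also depend on $x$.

\medskip

\textit{Outline of the proof:} Section~\ref{subsec:reduction} introduces controls. Section~\ref{subsec:upper} bounds from above the length that a variation can save. Section~\ref{subsec:lower} exhibits a variation that saves a definite amount. Section~\ref{subsec:end} compares the two bounds.

\subsection{Reduction to an estimate on the control}
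\label{subsec:reduction}

Cover $\K$ by finitely many open sets $U_\nu\subset M$ on which $\Delta$ has orthonormal frames $X_{\nu1},\dots,X_{\nu k}$. Choose $\theta_\nu\in C_0^\infty(U_\nu)$ with $\sum\theta_\nu^2\le1$ on $M$ and $\sum\theta_\nu^2=1$ on $\K$. List the fields $\theta_\nu X_{\nu i}$ as $f_1,\dots,f_m$. For $\xi\in\Delta$,
\[
\sum_jg(\xi,f_j)f_j=\Big(\sum_\nu\theta_\nu^2\Big)\xi,
\qquad
\sum_jg(\xi,f_j)^2=\Big(\sum_\nu\theta_\nu^2\Big)|\xi|_g^2 .
\]
Hence the control $u_j=g(\dot x,f_j(x))$ satisfies
\[
\dot x=\sum_ju_jf_j(x),\qquad |u(t)|=l\quad\text{a.e.}
\]
Moreover, if $v\in\R^m$ and $\xi=\sum v_jf_j$, then $|\xi|_g^2=\sum v_jg(\xi,f_j)\le|v|\,|\xi|_g$. Thus
\begin{equation}
\label{eq:speed}
\Big|\sum_jv_jf_j\Big|_g\le|v|\quad\text{everywhere on }M.
\end{equation}

Extend the $f_j$ to smooth fields on $\R^N$ supported inside a closed ball $S\supset\K$. For any bounded control, the trajectory starting at $x(0)$ exists on $[0;1]$ and stays in the compact set $M\cap S$. We use the ball-box theorem~\cite{NSW,Gromov} in the form
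\begin{equation}
\label{eq:bb}
d_{SR}(a,b)\le C|a-b|^{1/s}\qquad\text{for }a\in\K,\ b\in M\cap S .
\end{equation}
For nearby points this is the usual statement, and for the others it holds because $d_{SR}$ is bounded on $\K\times(M\cap S)$.

The fields $f_j$ are bounded and Lipschitz, so
\[
\|\dot x\|_\infty\le Cl,\qquad \omega_p(h,\dot x)\le C\sum_j\omega_p(h,u_j)+Cl^2h .
\]
Recall that $l\le L$, and that $\alpha,\beta,\kappa\le1$. As all the controls play the same role, it is enough to prove that the function
\[
D(t)=u_1(t)-u_1(t+h),\qquad 0<t<1-h,
\]
satisfies, for all $0<h<1$,
\begin{equation}
\label{eq:goal}
\|D\|_p\le Ch^{\frac2{p(s-1)}}\ \text{ in the case \cw},
\qquad
\|D\|_p\le Cl^{1-\beta(s-2)}h^\beta\ \text{ in the case \cg}.
\end{equation}
Note that $|D|\le2l$.

\subsection{An upper estimate on the saved length}
\label{subsec:upper}

Let $\T$ be the space of Lipschitz functions $\varphi:[0;1]\to\R$ with $\varphi(0)=\varphi(1)=0$. They satisfy $\|\varphi\|_1\le\|\varphi\|_2\le\|\varphi\|_\infty\le\|\dot\varphi\|_1$. For $\varphi\in\T$, let $y=y_\varphi$ be the trajectory with control $u-\dot\varphi e_1$, where $e_1=(1,0,\dots,0)$:
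\[
\dot y=\sum_ju_jf_j(y)-\dot\varphi f_1(y),\qquad y(0)=x(0).
\]
Its end-point is governed by $\varphi$ rather than by $\dot\varphi$.

\begin{lemma}
\label{lm:endpoint}
There is a linear map $\Lambda:\T\to\R^N$ with $|\Lambda\varphi|\le C\|\varphi\|_1$ such that, whenever $\|\dot\varphi\|_1\le L$,
\[
\|\dot y-\dot x\|_1\le C\|\dot\varphi\|_1,\qquad
|y(1)-x(1)|\le Cl\|\varphi\|_1,\qquad
|y(1)-x(1)-\Lambda\varphi|\le C\|\varphi\|_2^2 .
\]
\end{lemma}

\begin{proof}
The first estimate follows from $|\dot y-\dot x|\le C|y-x|+C|\dot\varphi|$ and Gr\"onwall's inequality.

Let $\Phi_\tau$ be the flow of $f_1$, and put $z(t)=\Phi_{\varphi(t)}(y(t))$. Then $z(0)=x(0)$ and $z(1)=y(1)$. Since $(\Phi_\tau)_*f_1=f_1$, the two terms with $\dot\varphi$ in $\dot z$ cancel, and
\[
\dot z=H(t,\varphi,z),\qquad \dot x=H(t,0,x),
\qquad\text{where}\quad H(t,\tau,\cdot)=\sum_ju_j(t)\,(\Phi_\tau)_*f_j .
\]
The fields $(\Phi_\tau)_*f_j$ are smooth in $(\tau,z)$ and vanish for $z\notin S$. So the first and second derivatives of $H$ in $(\tau,z)$ are bounded by $Cl$ on $[-L;L]\times\R^N$. Hence $|\dot z-\dot x|\le Cl(|\varphi|+|z-x|)$, and Gr\"onwall's inequality gives $\|z-x\|_\infty\le Cl\|\varphi\|_1$. This proves the second estimate.

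For any $\varphi\in\T$, define $\Lambda\varphi=\xi(1)$, where
\[
\dot\xi=H_z(t,0,x)\xi+H_\tau(t,0,x)\varphi,\qquad\xi(0)=0 .
\]
This map is linear, and $|\Lambda\varphi|\le C\|\varphi\|_1$. By Taylor's formula, $r=z-x-\xi$ satisfies
\[
|\dot r|\le C|r|+C\big(\varphi^2+|z-x|^2\big),\qquad r(0)=0 .
\]
Thus $|r(1)|\le C(\|\varphi\|_2^2+\|\varphi\|_1^2)\le C\|\varphi\|_2^2$.
\end{proof}

Now put
\[
\Gamma(\varphi)=l-\int_0^1|u-\dot\varphi e_1|\,dt .
\]
By~\eqref{eq:speed}, $l(y_\varphi)\le l-\Gamma(\varphi)$, so the variation saves a length of at least $\Gamma(\varphi)$.

\begin{proposition}
\label{prop:gain}
Let $\varphi\in\T$.
\begin{itemize}
\item[\cg] If $\|\dot\varphi\|_1\le L$, then $\Gamma(\varphi)\le C(l\|\varphi\|_1)^{1/s}$.
\item[\cw] If $\|\dot\varphi\|_1\le\delta$, where $\delta>0$ depends on $x$, then $\Gamma(\varphi)\le C\|\varphi\|_2^{2/s}$.
\end{itemize}
\end{proposition}

\begin{proof}
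For a shortest path, the triangle inequality gives $l\le l(y)+d_{SR}(y(1),x(1))$, and so
\begin{equation}
\label{eq:compare}
\Gamma(\varphi)\le d_{SR}(y(1),x(1)).
\end{equation}
Item \cg follows from~\eqref{eq:bb} and Lemma~\ref{lm:endpoint}.

For a $W^1_1$-local minimum, \eqref{eq:compare} still holds when $\|\dot\varphi\|_1$ is small. Indeed, $\|\dot y-\dot x\|_1$ and $d_{SR}(y(1),x(1))$ are then small by Lemma~\ref{lm:endpoint}. Let $\gamma$ be a horizontal curve from $y(1)$ to $x(1)$ of nearly minimal length. Being short, it stays in a fixed compact neighborhood of $x(1)$, so $\|\dot\gamma\|_1\le Cl(\gamma)$ is small too. Let $\tilde y$ equal $y$ on $[0;1-\rho]$ and, in the remaining time $\rho$, run through the rest of $y$ and then through $\gamma$. Then
\[
\|\dot{\tilde y}-\dot x\|_1\le\|\dot y-\dot x\|_1+\|\dot\gamma\|_1+2\int_{1-\rho}^1|\dot y|\,dt<\varepsilon
\]
for small $\rho$. Hence $l\le l(\tilde y)=l(y)+l(\gamma)$, and the infimum over $\gamma$ gives~\eqref{eq:compare}.

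It remains to remove the linear term. Fix a linear right inverse $R:\Lambda(\T)\to\T$ of $\Lambda$, and put $\chi=R\Lambda\varphi$. As $\Lambda(\T)$ is finite-dimensional,
\[
\|\chi\|_2\le\|\dot\chi\|_1\le C|\Lambda\varphi|\le C\|\varphi\|_2 .
\]
So $\varphi_0=\varphi-\chi$ satisfies $\Lambda\varphi_0=0$, $\|\varphi_0\|_2\le C\|\varphi\|_2$, and $\|\dot\varphi_0\|_1\le C\delta$. For small $\delta$ we may apply~\eqref{eq:compare}, \eqref{eq:bb}, and the last estimate of Lemma~\ref{lm:endpoint} to $\varphi_0$. This gives
\[
\Gamma(\varphi)\le\Gamma(\varphi_0)+\|\dot\chi\|_1\le C\|\varphi_0\|_2^{2/s}+C\|\varphi\|_2\le C\|\varphi\|_2^{2/s},
\]
since $s\ge2$ and $\|\varphi\|_2\le\delta$.
\end{proof}

\subsection{The test function}
\label{subsec:lower}

The next lemma is the key step. It does not use minimality.

\begin{lemma}
\label{lm:test}
For every measurable set $A\subset(0;1-h)$ there is $\varphi\in\T$ such that
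\[
\Gamma(\varphi)\ge\frac1{8l}\int_AD^2\,dt,\qquad
\|\dot\varphi\|_1\le\frac12\|D\|_1\le l,\qquad
\|\varphi\|_p\le h\|D\|_{L_p(A)}\quad(p=1,2).
\]
\end{lemma}

\begin{proof}
Let $\psi=\frac14D$ on $A$ and $\psi=0$ on $\R\setminus A$. Put
\[
\varphi(t)=\int_{t-h}^t\psi(\tau)\,d\tau,\qquad\text{so that}\qquad\dot\varphi(t)=\psi(t)-\psi(t-h).
\]
Since $\psi$ vanishes outside $(0;1-h)$, we have $\varphi(0)=\varphi(1)=0$. By Minkowski's inequality, $\|\varphi\|_p\le h\|\psi\|_p$ and $\|\dot\varphi\|_p\le2\|\psi\|_p$, which gives the last two claims. A shift of the variable gives
\[
\int_0^1u_1\dot\varphi\,dt=\int_0^{1-h}\psi(t)\big(u_1(t)-u_1(t+h)\big)\,dt=4\|\psi\|_2^2 .
\]
Finally, apply the inequality $l-|v|\ge(l^2-|v|^2)/(2l)$ to $v=u-\dot\varphi e_1$. As $|u|=l$,
\[
\Gamma(\varphi)\ge\frac1{2l}\int_0^1\big(2u_1\dot\varphi-\dot\varphi^2\big)\,dt
\ge\frac{8\|\psi\|_2^2-4\|\psi\|_2^2}{2l}=\frac1{8l}\int_AD^2\,dt .\qedhere
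\]
\end{proof}

\subsection{Comparison of the two estimates}
\label{subsec:end}

In the case \cw, take $A=(0;1-h)$. Translations are continuous in $L_1$, so $\|D\|_1\le\delta$ for small $h$. Lemma~\ref{lm:test} and Proposition~\ref{prop:gain} then give
\[
\|D\|_2^2\le C\big(h\|D\|_2\big)^{2/s},\qquad\text{that is,}\qquad\|D\|_2\le Ch^{\frac1{s-1}} .
\]
The last bound extends to all $0<h<1$ because $|D|\le2l$. For $p\ge2$ it follows that
\[
\|D\|_p^p\le(2l)^{p-2}\|D\|_2^2\le Ch^{\frac2{s-1}},
\]
which is the first estimate in~\eqref{eq:goal}.

\medskip

In the case \cg, take $A=\{|D|>\lambda\}$ with $\lambda>0$, and put $I(\lambda)=\int_A|D|\,dt$. Lemma~\ref{lm:test} and Proposition~\ref{prop:gain} give
\[
\lambda I(\lambda)\le\int_AD^2\,dt\le Cl\big(lhI(\lambda)\big)^{1/s},
\qquad\text{so}\qquad
I(\lambda)\le C\big(l^{s+1}h\big)^{\frac1{s-1}}\lambda^{-\frac s{s-1}} .
\]
Let $q=\frac1{\beta(s-1)}$. The assumptions on $p$ and $\beta$ imply that $q\ge p$ and $q>2+\frac1{s-1}$. The latter inequality makes $\lambda^{q-2-\frac s{s-1}}$ integrable at $0$. By Fubini's theorem and $|D|\le2l$,
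\[
\|D\|_q^q=(q-1)\int_0^{2l}\lambda^{q-2}I(\lambda)\,d\lambda
\le C\big(l^{s+1}h\big)^{\frac1{s-1}}\,l^{\,q-1-\frac s{s-1}}
=Cl^q\big(l^{2-s}h\big)^{\frac1{s-1}} .
\]
Therefore $\|D\|_p\le\|D\|_q\le Cl^{1-\beta(s-2)}h^\beta$, with $C$ independent of $x$. This is the second estimate in~\eqref{eq:goal}, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
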